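\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Polar foliations and their walls]{Polar foliations of symmetric spaces\\ and their walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lytchak's theorem that a polar foliation of a simply connected non-negatively curved symmetric space is a product of a trivial foliation, a hyperpolar foliation and polar foliations of spaces of rank one. The proof uses neither buildings nor dual foliations, and it includes the case of codimension two, recently settled by Wiesendorf.
\end{abstract}

\maketitle

\section{Introduction}

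Our aim is an elementary proof of the next theorem and of its extension to reducible spaces.

\begin{thm}\label{irred}
Let $\F$ be a polar foliation of a simply connected irreducible symmetric space $M$ of non-negative curvature. If $\F$ is neither hyperpolar nor the foliation by points, then $M$ has rank one. In this situation, either $M$ is the Cayley plane and $\F$ has codimension two, or the preimages of the leaves under the Hopf fibration form a polar foliation of the round sphere.
\end{thm}

In codimension at least three this is due to Lytchak \cite{Lyt14}, and in codimension two to Wiesendorf \cite{Wie}. Only the proof is new. It combines a few computations with Jacobi fields and one fact of spherical geometry: every great circle meets every great hypersphere in a pair of antipodal points.

A singular Riemannian foliation of codimension $k$ is \emph{polar} if every point lies on a \emph{section}, that is, on a complete totally geodesic immersed $k$-dimensional submanifold which meets all leaves, always orthogonally. It is \emph{hyperpolar} if the sections are flat. We regard the identity of a sphere as a Hopf fibration.

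Spaces of rank one carry many polar actions with curved sections \cite{PT}. Biliotti \cite{Bil} conjectured that compact irreducible spaces of higher rank carry none with orbits of positive dimension. This was confirmed for actions in \cite{Kol} and \cite{KL}. For foliations, Theorem \ref{irred} is a special case of the following structure theorem.

\begin{thm}\label{main}
Every polar foliation $\F$ of a simply connected symmetric space $M$ of non-negative curvature is a direct product of polar foliations
\[
(M,\F)=(M_{-1},\F_{-1})\times(M_0,\F_0)\times(M_1,\F_1)\times\dots\times(M_l,\F_l)
\]
with the following properties.
\begin{enumerate}
\item The leaves of $\F_{-1}$ are points, and $\F_0$ is hyperpolar.
\item For $i\geq1$, the space $M_i$ is compact, irreducible and of rank one. The sections of $\F_i$ have dimension at least two and constant positive curvature.
\item For $i\geq 1$, either $M_i$ is the Cayley plane and $\F_i$ has codimension two, or $\F_i$ lifts under the Hopf fibration to a polar foliation of the round sphere.
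\end{enumerate}
\end{thm}

This is \cite[Theorem 1.2]{Lyt14}, with the restriction on the codimension removed as in \cite[Corollary 5.3]{Wie}. In Lytchak's formulation, $\F_{-1}$ is given by the projection onto a direct factor. Here that projection is the identity, and a factor consisting of a single leaf is counted as part of $\F_0$.

The known proofs have two stages. The first splits off factors with spherical sections and only one dual leaf \cite[Proposition 4.3]{Lyt14}. It relies on Wilking's theory of dual foliations \cite{Wil}; Silva and Speran\c ca \cite{SS} showed how to carry it out without buildings. The second stage proves that these factors have rank one. Lytchak does this by constructing a spherical building and applying the classification theorems of Tits \cite{Tits} and Burns--Spatzier \cite{BS}.

The work closest to ours is Wiesendorf's treatment of the second stage in codimension two. Write $R_X$ for the Jacobi operator of a horizontal vector $X$. He deduces from the Ricci equation that $\ker R_X\cap X^\perp$ does not depend on $X$ at regular points. He then uses infinitesimal foliations to extend these spaces to a smooth distribution on $M$, and shows that this distribution is orthogonal to the dual leaves. His argument does not appear to be tied to codimension two, but it presupposes the first stage and makes two further uses of Wilking's theory.

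Our proof has a single stage: one computation produces a direct factor of $M$ and shows that it has rank one. Consider a factor $S$ of the universal covering of a section, and suppose that $S$ is a unit sphere on which the reflection group acts non-trivially. A section can be turned about each wall of $S$. Let $U$ be the span, at a regular point, of the velocities of these motions, and let $W$ be the orthogonal complement of $TS\oplus U$. An integration along closed geodesics shows that $W$ commutes with $TS$. Since great circles cross each wall at intervals of length $\pi$, we also have $R_X\geq1$ on $U$ for all unit vectors $X$ tangent to $S$. Thus $W=\ker R_X\cap X^\perp$. In particular, $W$ is determined by one vector tangent to a wall, so it is shared by all sections hinged on that wall. This forces $W$ to commute with $U$. Hence $TS\oplus U$ is tangent to a direct factor, and that factor has rank one.

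Several ingredients are borrowed. Lemma \ref{closed} is a periodic case of \cite[Corollary 10]{Wil}, for which we include a direct proof. The periodicity of holonomy fields along spherical sections was exploited by Liu and Radeschi \cite[Lemma 4.2]{LR}. The space $\ker R_X\cap X^\perp$ and its independence of $X$ appear in \cite[Proposition 4.1]{Wie}. The decomposition of the quotient, and the use of a centralizer to detect a direct factor, follow \cite[Sections 3 and 4.1]{Lyt14}. As far as we know, the description of $W^\perp$ by walls and the resulting construction of the factor are new. No result of \cite{Lyt14}, \cite{Wie}, \cite{LR}, \cite{SS} or \cite{Wil} is assumed below.

Section \ref{prelim} lists the standard facts we need. Section \ref{holonomy} introduces holonomy fields. Section \ref{walls} contains the main argument. We split the foliation in Section \ref{product} and discuss the Hopf fibration in Section \ref{rankone}.

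\section{Preliminaries}\label{prelim}

Throughout, $M$ is a simply connected symmetric space of non-negative curvature, and $\F$ is a polar foliation of $M$.

\subsection{Foliations}
A singular Riemannian foliation is a partition into connected immersed submanifolds, the leaves, subject to two conditions. The tangent spaces of the leaves are spanned by smooth vector fields tangent to the leaves, and a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. Leaves of maximal dimension and their points are called \emph{regular}.

We use two facts, which hold for polar foliations of all complete simply connected manifolds. For the first see \cite[Theorems 1.2 and 1.6]{Lyt10}, \cite[Proposition 4.16]{Toe}, \cite{AT06} and \cite[Theorem 1.1]{Ale11}. For the second see \cite[Theorem 2.7]{Ale04} and \cite{AT08}.

\smallskip
\noindent\textbf{(F1)} The leaves are closed and embedded, and the projection $\pi:M\to\Delta$ onto the space of leaves does not increase distances. We have $\Delta=N/\Gamma$, where $N$ is the universal covering of a section and $\Gamma$ is a discrete group of isometries generated by reflections in hypersurfaces. Every section is parametrized by a totally geodesic isometric immersion $f:N\to M$ such that $\pi\circ f$ is the canonical projection $q:N\to\Delta$. The point $f(p)$ is regular if and only if the stabilizer $\Gamma_p$ is trivial. The regular points form an open set of full measure, on which $\pi$ is a Riemannian submersion.

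\smallskip
\noindent\textbf{(F2)} Let $L$ be a regular leaf, and let $\xi$ be the normal field along $L$ obtained by lifting a tangent vector of $\Delta$ at $\pi(L)$. Then the map $y\mapsto\exp_y\xi(y)$ has constant rank on $L$.

\smallskip
We call a parametrization $f$ as in (F1) a \emph{marked section}. Being totally geodesic, $f$ has parallel differential, and it is determined by its value and differential at one point.

\subsection{Symmetric spaces}
We refer to \cite{Hel} for this subsection. The Jacobi operator $R_X=R(\cdot,X)X$ is symmetric and non-negative. Two vectors $a,b\in T_xM$ \emph{commute} if $R(a,b)=0$. This means that $[a,b]=0$ in the Lie algebra of the transvection group, and it is equivalent to $\ip{R_ba}{a}=0$. Hence $\ker R_b$ consists of the vectors commuting with $b$. By the Jacobi identity, the vectors commuting with a given subspace form a Lie triple system, that is, a subspace $C$ with $R(C,C)C\subset C$.

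\begin{lem}\label{split}
If a subspace $D\subset T_xM$ commutes with $D^\perp$, then $D$ is tangent to a direct factor of $M$.
\end{lem}

\begin{proof}
For $d\in D$, $w\in D^\perp$ and all $a,b\in T_xM$ we have
\[
\ip{R(a,b)d}{w}=\ip{R(d,w)a}{b}=0.
\]
The operators $R(a,b)$ span the holonomy algebra, so de Rham's theorem applies.
\end{proof}

\subsection{The quotient}\label{quotient}
The manifold $N$ is itself symmetric and non-negatively curved. Let $N=N_0\times N_1\times\dots\times N_m$ be its de Rham decomposition, with $N_0$ Euclidean and the other factors compact and irreducible.

At a point of its fixed hypersurface, a reflection preserves $TN_0$ and permutes the spaces $TN_i$, $i\geq1$. Each of the latter has dimension at least two and so contains a non-zero fixed vector. Hence the reflection preserves all factors and acts non-trivially on just one. It follows that
\[
\Gamma=\Gamma_0\times\dots\times\Gamma_m,\qquad
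\Delta=\Delta_0\times\dots\times\Delta_m,\qquad \Delta_i=N_i/\Gamma_i .
\]
An irreducible symmetric space which contains a totally geodesic hypersurface has constant curvature \cite{Iwa}, \cite{CN}. So, for $i\geq1$, either $\Gamma_i$ is trivial, or $N_i$ is a round sphere and $\Gamma_i$ is a finite linear reflection group.

\section{Holonomy fields}\label{holonomy}

\subsection{Marked sections}
We begin by comparing two marked sections at a common point.

\begin{lem}\label{hinge}
Let $f$ and $\tilde f$ be marked sections with $f(p)=\tilde f(p)$. Then $df(X)=d\tilde f(X)$ for every $X\in T_pN$ fixed by $\Gamma_p$.
\end{lem}

\begin{proof}
Let $|X|=1$ and $\gamma(t)=\exp_p(tX)$. Since $\Gamma_p$ fixes $\gamma$, the points $q(\gamma(-\epsilon))$ and $q(\gamma(\epsilon))$ have distance $2\epsilon$ for small $\epsilon>0$. Follow $f\circ\gamma$ on $[-\epsilon,0]$ and $\tilde f\circ\gamma$ on $[0,\epsilon]$. The resulting curve has length $2\epsilon$, and it is minimizing because $\pi$ does not increase distances. Hence it has no corner.
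\end{proof}

Fix $o\in N$ with trivial stabilizer, and let $L$ be the regular leaf over $q(o)$. Composing a marked section with an element of $\Gamma$ gives a marked section. So any $p\in N$ can be sent to any point of the leaf over $q(p)$ by a marked section. In particular, for each $y\in L$ there is a marked section $f_y$ with $f_y(o)=y$. It is unique by Lemma \ref{hinge}.

For $X\in T_oN$, the normal field $\xi(y)=df_y(X)$ along $L$ is the lift of $dq(X)$, and
\[
f_y(\exp_oX)=\exp_y\xi(y).
\]
Thus the value of $f_y$ at any point $p$ depends smoothly on $y$. By parallel translation, so does its differential at $p$. Therefore $(y,p)\mapsto f_y(p)$ is smooth. For fixed $p$, the map
\[
\phi_p:L\to M,\qquad \phi_p(y)=f_y(p),
\]
has constant rank by (F2), and its image is the leaf over $q(p)$. Hence it is a submersion onto this leaf.

\subsection{Definition and basic properties}
Fix $x\in L$ and put $f=f_x$. We identify $T_oN$ with its image in $T_xM$. Let $\nu$ be the normal bundle of $f$. It is parallel, and $\nu_o=T_xL$. The \emph{holonomy field} of $v\in T_xL$ is the vector field along $f$ given by
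\[
J_v(p)=d\phi_p(v),\qquad p\in N.
\]
It is tangent to the leaves, so it takes values in $\nu$, and $J_v(o)=v$. It arises from a variation through totally geodesic maps, so it is a Jacobi field along every geodesic of $N$.

Suppose that $\Gamma_p$ is trivial. Then $v\mapsto J_v(p)$ is an isomorphism onto $\nu_p$. For $X\in T_pN$, the vectors $df_y(X)$ form a normal field of the leaf over $q(p)$, and its derivative in the direction $J_v(p)$ is $\nabla_XJ_v$. The symmetry of the second fundamental form gives
\begin{equation}\label{sym}
\ip{\nabla_XJ_u}{J_v}=\ip{J_u}{\nabla_XJ_v}\qquad\text{for all }u,v\in T_xL.
\end{equation}
By continuity, \eqref{sym} holds on all of $N$.

\subsection{Closed geodesics}
The next lemma finds flat directions among the vectors tangent to $L$.

\begin{lem}\label{closed}
Let $\gamma$ be a closed geodesic in $N$ with $\gamma(0)=o$ and $\gamma'(0)=X$. Let $w\in T_xL$ be orthogonal to all $v$ for which $J_v$ has a zero on $\gamma$. Then $w$ commutes with $X$.
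\end{lem}

\begin{proof}
We regard all fields as functions of the parameter $t$ of $\gamma$. At times when $v\mapsto J_v(t)$ is bijective, define $Y(t)\in\nu_{\gamma(t)}$ by
\[
\ip{Y(t)}{J_v(t)}=\ip{w}{v}\qquad\text{for all }v\in T_xL .
\]
Then $Y$ is periodic and $Y(0)=w$.

We claim that $Y$ extends smoothly to any other time $t_0$. Choose a basis $J_1,\dots,J_n$ of the space of holonomy fields such that $J_1,\dots,J_r$ span those vanishing at $t_0$. The vectors $J_i'(t_0)$, $i\leq r$, are linearly independent. By \eqref{sym}, they are orthogonal to the linearly independent vectors $J_j(t_0)$, $j>r$. So the fields $J_i/(t-t_0)$ and $J_j$ form a smooth frame of $\nu$ near $t_0$, and $Y$ is defined for all nearby $t\neq t_0$. The products of $Y$ with this frame are constant, the first $r$ being zero by the assumption on $w$. This proves the claim.

At a time $t$ of the first kind, take the holonomy field $J$ with $J(t)=Y(t)$. For every holonomy field $K$, \eqref{sym} yields
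\[
0=\ip{Y}{K}'=\ip{Y'}{K}+\ip{J}{K'}=\ip{Y'+J'}{K}
\]
at $t$. Thus $J'(t)=-Y'(t)$, and the Jacobi equation gives, again at $t$,
\[
0=\ip{Y}{J}''=\ip{Y''}{Y}-2|Y'|^2-\ip{R_{\gamma'}Y}{Y}.
\]
The right-hand side does not involve $J$. Integrating it by parts over one period, we obtain
\[
\int\big(3|Y'|^2+\ip{R_{\gamma'}Y}{Y}\big)\,dt=0 .
\]
Both terms are non-negative, so $\ip{R_Xw}{w}=0$.
\end{proof}

\section{Walls}\label{walls}

Fix $i\geq1$ and write $N=S\times N'$ with $S=N_i$. We identify $S$ with the slice through $o$. A \emph{wall} is the fixed set in $S$ of a reflection in $\Gamma_i$. There may be no walls. If there are, we rescale $M$ so that $S$ is a unit sphere. The walls are then finitely many great hyperspheres, and the stabilizer of a point of $S$ is generated by the reflections in the walls through it.

We say that $v\in T_xL$ \emph{turns $f$ about the wall $H$} if $v=c'(0)$ for a curve $c$ in $L$ such that all $f_{c(s)}$ coincide with $f$ on $H$. In this case $J_v$ vanishes on $H$. Let $U\subset T_xL$ be the span of all vectors which turn $f$ about some wall, and set
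\[
D=T_oS\oplus U,\qquad W=D^\perp=T_oN'\oplus(T_xL\cap U^\perp).
\]
We will show that $W$ commutes with both summands of $D$.

\begin{lem}\label{first}
The space $W$ commutes with $T_oS$.
\end{lem}

\begin{proof}
Since $f$ is totally geodesic, $T_oN'$ commutes with $T_oS$. It remains to consider $T_xL\cap U^\perp$.

Call $X\in T_oS$ generic if its geodesic $\gamma$ is closed and no point of $\gamma$ lies on two walls. Generic vectors are dense. If there are no walls, this holds because every vector is tangent to a flat torus in $S$. Otherwise it holds because the great circles through $o$ which meet the intersection of two given walls lie in one great hypersphere. So it suffices to treat generic $X$.

Suppose that $J_v(p)=0$ for some $v\neq0$ and some $p$ on $\gamma$. Then $\Gamma_p$ is non-trivial, so $p$ lies on exactly one wall $H$, and $\Gamma_p$ fixes $T_pH$. As $\phi_p$ has constant rank, $v$ is tangent to a curve $c$ in a fibre of $\phi_p$; that is, $f_{c(s)}(p)=f(p)$ for all $s$. By Lemma \ref{hinge}, the differentials of these maps agree on $T_pH$. Hence the maps agree on $H=\exp_p(T_pH)$, and $v\in U$. Lemma \ref{closed} now shows that $T_xL\cap U^\perp$ commutes with $X$.
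\end{proof}

\begin{lem}\label{second}
Assume that there are walls, and let $X\in T_oS$ be a unit vector. Then $D\cap X^\perp$ lies in the sum of the eigenspaces of $R_X$ with eigenvalues at least $1$. Moreover,
\[
W=\ker R_X\cap X^\perp .
\]
\end{lem}

\begin{proof}
On $T_oS\cap X^\perp$ the operator $R_X$ is the identity. Let $v$ turn $f$ about $H$. The great circle $\gamma(t)=\exp_o(tX)$ meets $H$ at two times $t_0$ and $t_0+\pi$, and $J_v$ vanishes at both. Expand $J_v$ in a parallel eigenframe of $R_{\gamma'}$. A component with eigenvalue $\lambda^2$ is a multiple of $\sin\lambda(t-t_0)$, or of $t-t_0$ if $\lambda=0$. For $0\leq\lambda<1$ these functions do not vanish at $t_0+\pi$, so such a component is zero. Evaluating at $t=0$ proves the first claim.

In particular, $\ker R_X$ is orthogonal to $D\cap X^\perp$ and hence contained in $\mathbb RX\oplus W$. Lemma \ref{first} gives the opposite inclusion.
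\end{proof}

\begin{lem}\label{third}
The space $W$ commutes with $U$.
\end{lem}

\begin{proof}
Let $v=c'(0)$ turn $f$ about a wall $H$, and write $f_s=f_{c(s)}$. The point $x\in L$ was arbitrary, so Lemma \ref{second} applies to each $f_s$. Translating parallelly along $S$, we see that for every $p\in S$ the space
\[
W_s(p)=\ker R_X\cap X^\perp,\qquad 0\neq X\in df_s(T_pS),
\]
does not depend on $X$. These spaces are parallel along $f_s|_S$, and $W_0(o)=W$.

Now take $p\in H$. Since $\dim H\geq1$ and $f_s=f$ on $H$, we can use the same vector $X\in df(T_pH)$ for all $s$. Therefore $W_s(p)=W_0(p)$. Consequently, all the spaces $df_s(T_pS)$ lie in the Lie triple system $C\subset T_{f(p)}M$ of vectors commuting with $W_0(p)$.

Let $\gamma:[0,1]\to S$ be a geodesic from $p$ to $o$. Along $\gamma$, the field $J_v$ has the initial values
\[
J_v(0)=0,\qquad J_v'(0)=\frac{d}{ds}\Big|_{s=0}df_s(\gamma'(0))\in C .
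\]
The parallel translates of $C$ along $f\circ\gamma$ are Lie triple systems containing the velocity, so they are invariant under the Jacobi operator. Hence $J_v$ stays in them. At time $1$ the translate of $W_0(p)$ is $W$, so $v=J_v(1)$ commutes with $W$.
\end{proof}

\begin{prop}\label{factor}
There is a compact irreducible de Rham factor $M_i$ of $M$ whose tangent space at $x$ contains $T_oS$ and is orthogonal to $T_oN'$. If $\Gamma_i$ is trivial, then $\dim M_i=\dim S$. Otherwise $M_i$ has rank one, and the curvature of $S$ is the minimum of the sectional curvatures of $M_i$.
\end{prop}

\begin{proof}
By Lemmas \ref{first}, \ref{third} and \ref{split}, the space $D$ is tangent to a direct factor $M_i$. If there are no walls, then $D=T_oS$, and $M_i$ is isometric to $S$.

Otherwise, fix a unit vector $X\in T_oS$. By Lemma \ref{second}, every plane in $D$ containing $X$ has curvature at least $1$. Since $X$ is tangent to a maximal flat of $M_i$, the rank of $M_i$ is one. As $\dim M_i\geq2$, the factor is compact and irreducible. Its isometry group is transitive on unit vectors, so all its curvatures are at least $1$. This value is attained on $T_oS$.
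\end{proof}

\begin{rem}
The inequality $\dim S\geq2$ is what provides a non-zero vector tangent to a wall in Lemma \ref{third}. Nothing distinguishes $\dim S=2$ from higher dimensions.
\end{rem}

\section{Product decomposition}\label{product}

We now apply Proposition \ref{factor} to all $i\geq1$ and all $x\in L$.

\begin{prop}\label{decomp}
There is a splitting $M=M_0\times M_1\times\dots\times M_m$, with $M_1,\dots,M_m$ as in Proposition \ref{factor}, such that $\F$ is the product of polar foliations $\F_i$ of the factors $M_i$. The sections of $\F_i$ are covered by $N_i$.
\end{prop}

\begin{proof}
The space $M$ has finitely many compact irreducible de Rham factors, and $M_i$ is the one tangent to $df_x(T_oN_i)$. This subspace depends continuously on $x$, and $L$ is connected. Hence $M_i$ does not depend on $x$. For $j\neq i$ the space $df_x(T_oN_j)$ is orthogonal to $M_i$, so $M_1,\dots,M_m$ are distinct. Let $M_0$ be the product of the remaining factors. Since the differential of a marked section $f$ is parallel, we have
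\[
df(TN_i)\subset TM_i,\qquad i=0,\dots,m,
\]
at all points of $N$. Thus every marked section is a product of maps $N_i\to M_i$.

Write $\pi=(\pi_0,\dots,\pi_m)$ with $\pi_i:M\to\Delta_i$. At a regular point $f(p)$, the kernel of $d\pi_i$ is the orthogonal complement of $df(T_pN_i)$. It therefore contains $TM_j$ for all $j\neq i$. So for each $\delta\in\Delta_i$, the derivatives of the Lipschitz function $d(\delta,\pi_i(\cdot))$ along these $M_j$ vanish almost everywhere. Such a function depends only on the $M_i$-coordinate, and hence so does $\pi_i$. We conclude that the leaves of $\F$ are the products of the fibres of maps $\pi_i:M_i\to\Delta_i$.

Let $\F_i$ be the partition of $M_i$ into these fibres. They are connected submanifolds, because their products are. Their tangent spaces are spanned by the $M_i$-components of the vector fields tangent to $\F$, restricted to a slice $M_i$. A geodesic in this slice is orthogonal to a leaf of $\F_i$ exactly when it is orthogonal to the corresponding leaf of $\F$. Thus $\F_i$ is a singular Riemannian foliation, and the factors $N_i\to M_i$ of the marked sections are sections of $\F_i$.
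\end{proof}

\section{Factors of rank one}\label{rankone}

Proposition \ref{factor} already tells us that the sections in a factor of rank one have the least possible curvature. The rest is standard; compare \cite[Section 9]{Lyt14}, and \cite{Wolf} or \cite[Lemma 2.1]{DMR} for the Cayley plane.

\begin{prop}\label{hopf}
Let $M$ have rank one and minimal sectional curvature $1$. Assume that the sections of $\F$ have dimension $k\geq2$ and curvature $1$. If $M$ is the Cayley plane, then $k=2$. Otherwise $\F$ lifts under the Hopf fibration to a polar foliation of the unit sphere.
\end{prop}

\begin{proof}
For a sphere there is nothing to prove. So let $M=\mathbb K\mathbb P^n$ with $n\geq2$, where $\mathbb K$ denotes the complex numbers, the quaternions or the octonions. For a unit vector $X$, let $\ell(X)$ be the tangent space of the projective line in the direction $X$. Orthonormal vectors $X,Y$ span a plane of curvature $1+3|Y_{\ell(X)}|^2$, where $Y_{\ell(X)}$ is the component of $Y$ in $\ell(X)$. Hence an orthonormal basis $X_1,\dots,X_k$ of a tangent space of a section satisfies
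\begin{equation}\label{real}
X_a\perp\ell(X_b)\qquad\text{for }a\neq b .
\end{equation}
In the Cayley plane, $X_2\perp\ell(X_1)$ implies $\ell(X_2)=\ell(X_1)^\perp$. This leaves no room for $X_3$.

In the other cases, let $h$ be the Hopf fibration from the unit sphere of $\mathbb K^{n+1}$ to $M$. It is a Riemannian submersion with connected fibres, so the preimages of the leaves form a singular Riemannian foliation of codimension $k$. Given a point $z$ of the sphere, choose a section $\Sigma$ through $h(z)$ and an orthonormal basis of its tangent space there. Lift this basis horizontally to vectors $\hat X_1,\dots,\hat X_k$ at $z$.

By \eqref{real}, the vectors $z,\hat X_1,\dots,\hat X_k$ are orthonormal for the Hermitian product. So this product is real on their real span, and the unit sphere $\hat\Sigma$ of that span is everywhere orthogonal to the fibres of $h$. Therefore $h|_{\hat\Sigma}$ is a totally geodesic isometric immersion. It is tangent to $\Sigma$ at $h(z)$, hence it parametrizes $\Sigma$. Thus $\hat\Sigma$ meets all lifted leaves, always orthogonally, and is a section through $z$.
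\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{irred}]
Take the splitting of Proposition \ref{decomp}. The foliation $\F_0$ is hyperpolar because $N_0$ is flat. If $i\geq1$ and $\Gamma_i$ is trivial, then $\dim M_i=\dim N_i$, so the leaves of $\F_i$ are points. We collect these factors in $M_{-1}$. For every other $i\geq1$, the manifold $N_i$ is a round sphere of dimension at least two, and Propositions \ref{factor} and \ref{hopf} give (2) and (3). This proves Theorem \ref{main}. If $M$ is irreducible, only one factor is present, and Theorem \ref{irred} follows.
\end{proof}

\end{document}
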